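\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Nc}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Extremal Families for the Erd\H{o}s--Kleitman Problem:\\ All Ground Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e(n,s)$ be the largest size of a family of subsets of $[n]$ that does not contain $s$ pairwise disjoint sets. Write $n=ms+c$ with $0\le c<s$. Chi and Wang conjectured that $e(n,s)$ is attained by one of $m+2$ weighted families $\Hc^0,\dots,\Hc^m,\Pc$. Chi, Kupavskii, Sokolov and Wang recently proved this when $s$ is large in terms of $m$.

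We remove the dependence on $m$. There is an absolute constant $s_0$ such that the conjectured formula holds for all $s\ge s_0$ and all $n\ge s$, and for $m\ge3$ there are no other extremal families. In particular, the Frankl--Kupavskii meta-conjecture holds for all but finitely many $s$. We also show that, as $m,s\to\infty$, the family $\Pc$ becomes extremal at $c\sim s\log\frac e{e-1}\big/\min\{m,\log s/\log\log s\}$.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $\binom Xk$ for the family of $k$-subsets of $X$. An \emph{$s$-matching} consists of $s$ pairwise disjoint sets, and $\nu(\F)$ is the largest size of a matching in $\F$. The Erd\H{o}s--Kleitman problem is to find
\[
e(n,s)\coloneqq\max\{|\F|:\F\subseteq2^{[n]},\ \nu(\F)<s\}
\]
for $n\ge s\ge2$. A family attaining the maximum is \emph{extremal}. Throughout, $n=ms+c$ with $0\le c<s$, and $\ell=s-c$.

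The uniform version of the problem is the Erd\H{o}s Matching Conjecture. Chi, Sun and Wang \cite{CSW} proved it when the matching number is large in terms of the uniformity. It has since been proved for all large matching numbers by Wen and Lv \cite{WL}, and for all large ground sets by Iarovikova et al.\ \cite{IKK} and by Ling \cite{Ling}. Ling also obtained a stability theorem with absolute constants, which we shall use.

In the non-uniform problem, Kleitman \cite{Kleitman} settled the cases $c=0$ and $c=s-1$. Frankl and Kupavskii \cite{FK} introduced the family
\[
\Pc\coloneqq\{E\subseteq[n]:|E|+|E\cap[\ell-1]|\ge m+1\}.
\]
They proved that it is extremal when $s\ge(m+3)\ell+3$, and conjectured that it is extremal whenever $\ell\le\lceil s/2\rceil$. Their \emph{meta-conjecture} says that some extremal family has the form $\{E:\sum_{v\in E}w(v)\ge1\}$, with nonnegative weights of total less than $s$. Further families of this form are
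\[
\Hc^k\coloneqq\{E\subseteq[n]:k|E|+|E\cap[ms-kc-1]|\ge m(k+1)\}\qquad(0\le k\le m).
\]
We call $\Hc^0,\dots,\Hc^m,\Pc$ the \emph{candidates}.

\begin{conjecture}[Chi and Wang \cite{CW3}]\label{conj}
For all $n\ge s\ge2$, we have $e(n,s)=\max\{|\Hc^0|,\dots,|\Hc^m|,|\Pc|\}$, and every extremal family is a relabelled candidate.
\end{conjecture}

The formula is known for $m\le2$; see \cite{Kleitman,FK,KScomplete}. For fixed $m\ge3$ and large $s$, Kupavskii and Sokolov treated bounded $c$ \cite{KSother} and $\ell\le(1/2-o(1))s$ \cite{KSmore}. Chi and Wang found ranges in which $\Pc$ \cite{CW1} and $\Hc^m$ \cite{CW2} are extremal. In \cite{CW3} they showed that $\Hc^k$, $1\le k<m$, is the unique extremal family when $\beta s^{(k-1)/k}\le c\le\alpha s^{k/(k+1)}$, for suitable constants $\alpha,\beta$ depending on $m,k$. The gaps between these ranges were closed by the following theorem, which is the closest earlier result.

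\begin{theorem}[Chi, Kupavskii, Sokolov and Wang {\cite[Theorem 1.3]{CKSW}}]\label{thm:fixed}
For every $m\ge3$ there is $s_0(m)$ such that Conjecture~\ref{conj} holds whenever $s\ge s_0(m)$ and $0\le c<s$.
\end{theorem}

For any given $s$, Theorem~\ref{thm:fixed} need not cover more than finitely many $n$. Our main result covers all of them.

\begin{theorem}\label{thm:main}
There is an absolute constant $s_0$ such that, for all $s\ge s_0$, $m\ge3$ and $0\le c<s$,
\[
e(ms+c,s)=\max\{|\Hc^0|,\dots,|\Hc^m|,|\Pc|\}.
\]
The extremal families are exactly the relabelled copies of the candidates of this size.
\end{theorem}

With the known cases $m\le2$, this determines $e(n,s)$ and proves the meta-conjecture for all $n\ge s\ge s_0$. The proof also locates the point at which $\Pc$ takes over. Let $x_*=\log\frac e{e-1}=0.458\ldots$ and $\kappa=\min\{m,\log s/\log\log s\}$.

\begin{corollary}\label{cor}
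Let $\eps>0$, and let $m$ and $s$ be large in terms of $\eps$. If $c\ge(x_*+\eps)s/\kappa$, then $\Pc$ is the unique extremal family up to relabelling. If $c\le(x_*-\eps)s/\kappa$, then $\Pc$ is not extremal.
\end{corollary}

Together with \cite{CW1}, this proves the conjecture of Frankl and Kupavskii on $\Pc$ for all $m\ge3$ and all $s$ above an absolute constant.

We do not settle Conjecture~\ref{conj} for $s<s_0$, and we do not compute $s_0$. Its uniqueness part needs some lower bound on $s$, because for $s=2$ every maximal intersecting family is extremal.

We now outline the proof. By Theorem~\ref{thm:fixed}, we may let $m$ and $s$ tend to infinity at unrelated rates. The main difficulty is that deleting a few edges can then change the density of a family by a factor exponential in $m$. We therefore use only partial matchings that occur at random with probability $e^{-o(s)}$, since these can be chosen to preserve densities.

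We first encode the layers $m$ and $m+1$ of an extremal family in one $m$-uniform family with no almost perfect matching. By Ling's theorem, this family is close to a cover or a clique. The cover leads to $\Pc$. The clique leads to a covering problem on the vertices outside it. We analyse that problem with a random greedy procedure whose estimates are accurate enough to pass through every transition from $\Hc^k$ to $\Hc^{k+1}$. In both cases the extremal family differs from a candidate in $o(\binom nm/s)$ sets, and a martingale estimate shows that it then equals the candidate.

Comparing surplus with deficit, and separating the vertices of small degree, follow Chi and Wang \cite{CW3}. Stability for the uniform problem and an inverse shifting lemma are also used in \cite{CKSW}. Averaging over partitions goes back to Kleitman \cite{Kleitman}. Martingale concentration for random matchings is due to Frankl and Kupavskii \cite{FKconc}, and random restrictions also occur in \cite{Ling}.

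Section~\ref{sec:prelim} contains the tools. Section~\ref{sec:red} derives Theorem~\ref{thm:main} from a statement about shifted families, which is proved in Section~\ref{sec:shifted}.

\section{Preliminaries}\label{sec:prelim}

All asymptotic notation refers to a sequence of parameters with $m\to\infty$ and $s\to\infty$. Intervals such as $[\ell,n]$ and $(a,n]$ consist of integers. If $N=n-O(s)$, $0\le z=O(s)$ and $0\le k\le m+1$, then
\begin{equation}\label{eq:binom}
\binom{N-z}k=(1+o(1))e^{-zk/(ms)}\binom Nk .
\end{equation}
Put $U_0=\binom nm/s$ and $\Lambda=\sum_{i<m}\binom ni=(1+o(1))U_0$.

Write $\F_h=\F\cap\binom{[n]}h$ and $\F[Y]=\F\cap2^Y$. The \emph{density} of $\X\subseteq\binom Yk$ is $|\X|/\binom{|Y|}k$. Its \emph{shadow} consists of the $(k-1)$-subsets of its members. For disjoint $T$ and $Y$, the \emph{link} of $T$ is
\[
\F_h(T;Y)\coloneqq\{B\subseteq Y:B\cup T\in\F_h\}.
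\]
A family is \emph{shifted} if it is closed under replacing a vertex of a member by a smaller vertex outside that member. We use two simple facts without comment. The links of a shifted family are shifted, and they grow when vertices of $T$ are replaced by smaller ones. The density of a shifted uniform family does not decrease on restriction to an initial segment, because the last vertex has the smallest degree.

\subsection{The uniform problem}

For given $N,k,t$, a \emph{clique} consists of all $k$-subsets of a $(kt-1)$-subset of $[N]$. A \emph{cover} consists of all $k$-subsets of $[N]$ meeting a fixed $(t-1)$-set. Let $M$ be the larger of their sizes. The following is the case of equal colours in Ling's stability theorem.

\begin{theorem}[Ling {\cite[Theorem 1.3]{Ling}}]\label{thm:ling}
There are absolute constants $K,L$ with the following property. Let $k\ge2$, $t\ge3$, $k+t\ge K$ and $N\ge kt$. For every $\A\subseteq\binom{[N]}k$ with $\nu(\A)<t$, some clique or cover $\mathcal C$ satisfies
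\[
1-\frac{|\mathcal C|}M+\min\Bigl\{1,\frac{|\A\triangle\mathcal C|}M\Bigr\}\le L\Bigl(1-\frac{|\A|}M\Bigr).
\]
\end{theorem}

We need only the case $k,t\to\infty$. If $N=kt+(z+o(1))t$, then a clique has density $e^{-z}+o(1)$ and a cover has density $1-1/e+o(1)$. This gives the next lemma.

\begin{lemma}\label{lem:emc}
Let $k,t\to\infty$ and $\A\subseteq\binom{[N]}k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $N\ge kt+t/2$ and $\A$ has density $1-o(1)$, then $\nu(\A)\ge t$.
\item Let $N=kt+(z+o(1))t$ with $z>0$ fixed. Suppose that $\nu(\A)<t$ and that the complement of $\A$ has density at most $\min\{1/e,1-e^{-z}\}+o(1)$. Then, along a subsequence, $\A$ differs in $o(\binom Nk)$ sets from a cover or from a clique. The latter is possible only if $z\le x_*$.
\end{enumerate}
\end{lemma}

\subsection{Random restrictions}

We use Freedman's inequality \cite{Freedman}: if a martingale has increments at most $h$, and its conditional variances sum to at most $v$, then it ever rises by $z$ with probability at most
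\begin{equation}\label{eq:freedman}
\min\Bigl\{\exp\Bigl(-\frac{z^2}{2(v+hz)}\Bigr),\ \Bigl(\frac{ev}{hz}\Bigr)^{z/h}\Bigr\}.
\end{equation}

In this subsection $|Y|=(1+o(1))ms$, and all uniformities are at most $m+1$. For $f\colon\binom Yk\to[0,1]$ and $Q\subseteq Y$, let $\mu(f)$ and $\mu_Q(f)$ be the means of $f$ on $\binom Yk$ and on $\binom{Y\setminus Q}k$. We identify families with their indicators. Let $f_v$ be the mean of $f$ over the sets containing $v$. Then
\begin{equation}\label{eq:level}
\frac k{|Y|}\sum_{v\in Y}(f_v-\mu(f))^2\le\mu(f).
\end{equation}
Indeed, call the left side $S$ and put $g(E)=\sum_{v\in E}(f_v-\mu(f))$. Since $\sum_v(f_v-\mu(f))=0$, we have $\mu(fg)=S$ and $\mu(g^2)\le S$. The Cauchy--Schwarz inequality gives $S\le\mu(f^2)\le\mu(f)$.

\begin{lemma}\label{lem:conc}
Let $Q$ be a uniformly random subset of $Y$ of a given size $o(ms)$, and write $\mu=\mu(f)$ and $\mu_Q=\mu_Q(f)$.
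\begin{enumerate}[label=\textup{(\roman*)}]
\item For fixed $\gamma>0$, we have $\Pr(|\mu_Q-\mu|\ge\gamma)\le e^{-\Omega_\gamma(s)}$.
\end{enumerate}
If $|Q|\le m+1$, then the following also hold.
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item We have $\operatorname{Var}\mu_Q\le(1+o(1))\mu/s^2$.
\item If $\mu\le\frac1{8s}$, then $\Pr(\mu_Q\ge\frac1{2s})\le\mu e^{-\Omega(s)}$.
\item Fix $\tau\in(0,1)$. If $f$ is a family whose shadow has density at most $\tau$, and $s^{-3/2}\le\mu\le\tau^{12}$, then $\Pr(\mu_Q\le\mu-9\tau/s)\le\mu/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the vertices of $Q$ one by one. Let $Z_i$ be the mean of $f$ after $i$ deletions, and let $N_i=|Y|-i$. This is a martingale. If $v$ is deleted next, then
\[
Z_{i+1}-Z_i=\frac k{N_i-k}(Z_i-f_v),
\]
where $f_v$ is computed in the current ground set. Thus the increment lies between $-(1+o(1))f_v/s$ and $2Z_i/s$. By \eqref{eq:level}, its conditional variance is at most $(1+o(1))Z_i/(ms^2)$. This gives (ii), and \eqref{eq:freedman} gives (i).

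For (iii), the martingale reaches $1/(4s)$ with probability at most $4s\mu$. From that moment it must rise by at least $1/(5s)$ to reach $1/(2s)$. Until it does, its increments are at most $s^{-2}$ and its conditional variances sum to at most $s^{-3}$. Apply \eqref{eq:freedman}.

For (iv), stop when the density of the shadow in the current ground set exceeds $2\tau$ or when $Z_i>2\sqrt\mu$. By (ii) and Kolmogorov's inequality, we stop with probability $O_\tau(s^{-2})=o(\mu)$. Before stopping, $f_v\le(2+o(1))\tau$, because links lie in the shadow. So \eqref{eq:freedman} applies to the stopped martingale $-Z_i$ with $h=3\tau/s$, $v=3\sqrt\mu/s^2$ and $z=9\tau/s$. It gives the bound $(e\sqrt\mu/(9\tau^2))^3\le\mu/30$.
\end{proof}

Let $\X_1,\dots,\X_q$ be uniform families on $Y$, with $q=o(s)$. Choose pairwise disjoint sets $B_1,\dots,B_q\subseteq Y$ of the corresponding sizes uniformly at random. We call the list \emph{packable} if $B_i\in\X_i$ for all $i$ with probability at least $e^{-o(s)}$. The empty list is packable.

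\begin{lemma}\label{lem:pack}
Fix $\tau\in(0,1/2)$ and $\eps\in(0,1/10)$, and let $1\le u=o(s)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A packable list remains packable when we append $o(s)$ families of density at least $\tau$.
\item Given a packable list and a bounded number of functions $f$, there are disjoint sets $B_i\in\X_i$ whose union $Q$ satisfies $\mu_Q(f)=\mu(f)+o(1)$ for each $f$.
\item Let $\mu(\X)\ge(1+\eps)(u-1+\eps)/s$, and let $f$ be given. With probability at least $e^{-o(s)}$, $u$ random disjoint sets all lie in $\X$ and their union $Q$ satisfies $\mu_Q(f)\ge(1-\eps)\mu(f)-O_\eps(u/s)$.
\item If $20\tau u/s\le\mu(\X)=o(1)$ and the shadow of $\X$ has density at most $\tau$, then the list of $u$ copies of $\X$ is packable.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of any initial part of the random sets is a uniformly random set of its size. By Lemma~\ref{lem:conc}(i), appending one family changes the success probability from $p$ to at least $(p-e^{-\Omega(s)})\tau/2$. Induction gives (i). Part (ii) follows from Lemma~\ref{lem:conc}(i) by letting $\gamma\to0$ slowly.

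For (iii), we maintain that before the $i$th choice the density $\eta_i$ of $\X$ in the remaining ground set is at least $(1+\eps)(u-i+\eps)/s$. Let $\xi$ be the current mean of $f$, and put $\lambda_i=2/(s\sqrt{\eps\eta_i})$. Apply Chebyshev's inequality with Lemma~\ref{lem:conc}(ii). The density of $\X$ drops by more than $(1+\eps)/s$ with probability at most $(1-\eps)\eta_i$. The mean of $f$ drops by more than $\lambda_i\sqrt\xi$ with probability at most $\eps\eta_i/2$. Hence, with probability at least $\eps\eta_i/2$, the chosen set lies in $\X$ and neither event occurs. In that case $\sqrt\xi$ drops by at most $\lambda_i$. All $u$ choices succeed with probability at least $(\eps^2/2s)^uu!=e^{-o(s)}$. Since $\sum_i\lambda_i=O_\eps(\sqrt{u/s})$, the bound on $\mu_Q(f)$ follows.

For (iv), call a choice successful if the set lies in $\X$ and the density of $\X$ drops by at most $18\tau/s$. After fewer than $u$ successful choices, the density is at least $2\tau u/s$. Outside an event of unconditional probability $e^{-\Omega(s)}$, the other hypotheses of Lemma~\ref{lem:conc}(iv) also hold, with $2\tau$ in place of $\tau$. So the probability $p_i$ of $i$ successful choices satisfies $p_i\ge(p_{i-1}-e^{-\Omega(s)})\tau u/s$. By induction, $p_u\ge(\tau u/2s)^u=e^{-o(s)}$.
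\end{proof}

\subsection{The sizes of the candidates}\label{sec:sizes}

Let $1\le r=O(s)$, $a=n-r$, $R=(a,n]$ and $U=\binom a{m-1}=\Theta(U_0)$. A set has \emph{type} $(j,i)$ if it has $m+j$ vertices, $i$ of them in $R$. The number of such sets is $w(j,i)=\binom ri\binom a{m+j-i}$. For $b\ge1$ put
\[
K(r,b)=\sum_{j\ge0}\sum_{i>bj}w(j,i),\qquad K_0(r)=\binom nm-\binom am .
\]
Thus $K_0(r)$ is the part of $K(r,b)$ with $j=0$. When $r=bc+1$, the family $\Hc^{b-1}$ consists of the sets of the types $(j,i)$ with $i\le bj$. Therefore
\begin{equation}\label{eq:Hsize}
2^n-|\Hc^{b-1}|=\Lambda+K(bc+1,b).
\end{equation}
Define
\[
y_j=\frac1U\binom r{bj}\binom a{m+j-1-bj},\qquad\theta_b=\theta_b(r)=y_1=\frac1U\binom rb\binom a{m-b}.
\]
Note that $y_0=1$ and $\theta_{m+1}=0$. Moving the vertex $a$ into $R$ gives
\begin{equation}\label{eq:incr}
K(r+1,b)-K(r,b)=\sum_{j\ge0}\binom r{bj}\binom{a-1}{m+j-1-bj}\le U\sum_{j\ge0}y_j .
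\end{equation}
For $b\ge2$ we have
\begin{equation}\label{eq:theta}
\theta_b\le s\Bigl(\frac{6r}{bs}\Bigr)^b,\qquad y_j\le\frac{(b!\,\theta_b)^j}{(bj)!}\le\frac{(2\theta_b)^j}{(2j)!}.
\end{equation}
The first bound follows from $\binom rb\le(er/b)^b$. The second uses the log-concavity of $i\mapsto\binom ai$.

If $r=o(bs)$, $j\ge1$ and $i>bj$, then $w(j,i+1)\le O(r/bs)\,w(j,i)$. Hence
\begin{equation}\label{eq:tail}
\sum_{i>bj}w(j,i)\le(1+o(1))w(j,bj+1),\qquad w(j,bj+1)\le\frac{rUy_j}{bj+1}.
\end{equation}
If in addition $b\ge2$ and $\theta_b=O(1)$, then
\begin{equation}\label{eq:upper}
K(r,b)-K_0(r)\le(1+o(1))\frac{rU}{b+1}\sum_{j\ge1}y_j=O(\theta_brU/b).
\end{equation}

Finally, let $J(z)=\lfloor\log s\rfloor$ if $z\ge s^{1/5}$, and $J(z)=0$ otherwise. If $b\ge2$, $z=o(s)$, $r=O(bz)$ and $\theta_b=O(1)$, then
\begin{equation}\label{eq:J}
\sum_{j>J(z)}\sum_{i>bj}w(j,i)=o(U).
\end{equation}
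For $z\ge s^{1/5}$ this follows from the decay of $y_j$. For smaller $z$, \eqref{eq:theta} and \eqref{eq:upper} bound the sum by $O(z^3U/s)$.

\section{Reduction to shifted families}\label{sec:red}

The following theorem is proved in Section~\ref{sec:shifted}.

\begin{theorem}\label{thm:shifted}
There is an absolute constant $s_1$ such that the following holds for $m,s\ge s_1$. Let $\F$ be extremal, shifted and upward closed. Then either $\F=\Pc$, or $c\le s/2$ and $\F=\Hc^k$ for some $k$.
\end{theorem}

The shift $S_{ij}$ replaces $j$ by $i$ in every member that contains $j$ but not $i$, unless the new set is already a member. It preserves the size of a family and does not increase its matching number \cite{Frankl}.

\begin{lemma}\label{lem:unshift}
Let $m\ge3$ and $s\ge6$. Let $\Hc$ be a relabelling of $\Pc$, or of some $\Hc^k$ with $c\le s/2$. If $\nu(\F)<s$ and $S_{ij}(\F)=\Hc$, then $\F$ is a relabelling of $\Hc$.
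\end{lemma}

\subsection{Closing the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $s_1\ge6$. Let $s_0$ be the maximum of $s_1$ and the numbers $s_0(m)$, $3\le m<s_1$, from Theorem~\ref{thm:fixed}. It remains to treat $m\ge s_1$.

An extremal family without $\emptyset$ is upward closed, since taking its upward closure does not increase its matching number. Repeated shifts turn it into a shifted extremal family without $\emptyset$, to which Theorem~\ref{thm:shifted} applies. Reversing the shifts by Lemma~\ref{lem:unshift} shows that the original family is a relabelled candidate.

If an extremal family contained $\emptyset$, we could replace $\emptyset$ by a missing singleton without increasing the matching number. The result would be a relabelled candidate containing a singleton, and there is no such candidate.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:unshift}}

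Each candidate has two vertex weights. Call the vertices of larger weight \emph{heavy} and the others \emph{light}. For $B\subseteq[n]\setminus\{i,j\}$, the families $\F$ and $\Hc$ contain equally many of the two sets $B\cup\{i\}$ and $B\cup\{j\}$. Call $B$ \emph{pivotal} if they contain exactly one. The two families agree on all sets that do not arise from a pivotal $B$. If a pivotal set exists, then $i$ is heavy and $j$ is light. It suffices to show that $\F$ makes the same choice between $i$ and $j$ for all pivotal sets.

Let $B$ and $B'$ be disjoint pivotal sets with $|B'|=m-1$. We partition the complement of $B\cup B'\cup\{i,j\}$ into $s-2$ members of $\Hc$.

For $\Hc^{b-1}$, the set $B$ has $m-1+h$ vertices, $bh$ of them light, for some $0\le h\le c$. All vertices of $B'$ are heavy. Use $c-h$ sets of size $m+1$ with $b$ light vertices each, and $\ell-2+h$ heavy $m$-sets.

For $\Pc$, the set $B$ has $m-1-h$ vertices, $h$ of them heavy, and all vertices of $B'$ are light. Use $\ell-2-h$ sets of size $m$ with one heavy vertex each, and $c+h$ light $(m+1)$-sets.

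These $s-2$ sets lie in $\F$. As $\nu(\F)<s$, the sets $B$ and $B'$ make the same choice. The pivotal $(m-1)$-sets are all the $(m-1)$-subsets of a set with at least $2m-1$ elements, so their disjointness graph is connected. Every pivotal set is disjoint from one of them. This proves the lemma.\qed

\section{Extremality of shifted families}\label{sec:shifted}

Suppose that Theorem~\ref{thm:shifted} fails along a sequence with $m,s\to\infty$. We pass to subsequences freely. Let $\F$ be the corresponding family and put $\G=2^{[n]}\setminus\F$.

\subsection{Constants and estimates}

Let $\beta(0)=1$, and let $\beta(z)=\min\{m,\log s/\log(s/z)\}$ for $1\le z<s$. This function is nondecreasing. Let $c^*$ be the largest integer in $[0,c]$ with $c^*\beta(c^*)\le s$. Since $m\to\infty$, we have $c^*=o(s)$. We may assume that
\[
c/s\to\delta\in[0,1],\qquad c^*\beta(c^*)/s\to x\in[0,1].
\]
If $c^*<c$, then maximality gives $x=1$. So $x=\lim\min\{1,c\beta(c)/s\}$, and $x<1$ implies $c=c^*=o(s)$. We claim that
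\begin{equation}\label{eq:Gsize}
\frac{|\G|}{\binom nm}\le e^{\delta-1}+o(1),\qquad\text{and}\qquad\frac{|\G|}{\binom nm}\le1-e^{-x}+o(1)\ \text{ if }x<1.
\end{equation}
The first bound follows from $|\F|\ge|\Pc|$. The second follows from \eqref{eq:Hsize} with $b=1$ if $c=0$. Otherwise fix $\gamma>0$ and take
\[
b=\min\{m+1,\lceil(1+\gamma)\beta(c)\rceil+1\},\qquad r=bc+1\le((1+\gamma)x+o(1))s .
\]
If $b=m+1$, then $\theta_b=0$. If $b\le m$, then $\theta_b\le s(12c/s)^b=o(1)$ by \eqref{eq:theta}. Now apply \eqref{eq:Hsize}, \eqref{eq:upper} and \eqref{eq:binom}, and let $\gamma\to0$.

\subsection{Closing the comparison}

The proof consists of four claims.

\begin{claim}\label{cl:global}
Along a subsequence, one of the following holds.
\begin{itemize}
\item[(P)] We have $x>0$, and $o(\binom nm)$ members of $\F_m$ avoid $[\ell-1]$.
\item[(H)] We have $x\le x_*$, and $o(\binom nm)$ members of $\F_m$ meet the last $\lfloor xs\rfloor$ vertices.
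\end{itemize}
\end{claim}

\begin{claim}\label{cl:P}
In case (P), we have $|\F\setminus\Pc|=o(U_0)$.
\end{claim}

\begin{claim}\label{cl:H}
In case (H), there is $b\in[m+1]$ with $bc=O(s)$ and $|\F\setminus\Hc^{b-1}|=o(U_0)$. Moreover, either $b=c=1$, or $b\ge2$ and $\theta_b(bc+1)\le1.7$.
\end{claim}

\begin{claim}\label{cl:exact}
The family $\F$ eventually equals the candidate in Claim~\ref{cl:P} or Claim~\ref{cl:H}.
\end{claim}

Since $c=o(s)$ in case (H), these claims contradict the choice of the sequence and prove Theorem~\ref{thm:shifted}. They apply to any sequence of shifted, upward closed extremal families, and so they also give the corollary.

\begin{proof}[Proof of Corollary~\ref{cor}]
For fixed $z>0$ and $c\sim zs/\kappa$, we have $\beta(c)\sim\kappa$. By monotonicity, the two hypotheses give $x>x_*$ and $x<x_*$, respectively. If $x>x_*$, only (P) can occur, and we conclude as in Section~\ref{sec:red}. If $x<x_*$, then $\Pc$ misses $(1/e+o(1))\binom nm$ sets, which exceeds the second bound in \eqref{eq:Gsize}.
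\end{proof}

\subsection{Proof of Claim~\ref{cl:global}: Passing to a uniform family}\label{sec:global}

If $x=0$, then (H) holds. Assume $x>0$, so that $\beta(c^*)\to\infty$ and $c^*=\Omega(s/\log s)$. Put
\[
\gamma=(\log(s/c^*))^{-1/2},\quad b=\lfloor(1-\gamma)\beta(c^*)\rfloor,\quad c_1=\lfloor(1-1/b)c^*\rfloor,\quad d=c-c_1 .
\]
Then $c_1=o(s)$, $bc_1=(x+o(1))s$, $d\ge c^*/b$ and $s(c^*/8s)^b\to\infty$. Define
\[
a=n-d-bc_1,\qquad Y=[\ell,a],\qquad R=(a,n-d],\qquad D=(n-d,n].
\]
Split $R$ into consecutive intervals $I_1,\dots,I_b$ of length $c_1$. Let $T_i$ consist of the $i$th vertex of each interval, and put $\Tc=\F_{m+1}(T_{c_1};Y)$. Then $T_i\cup B\in\F$ for all $i\le c_1$ and $B\in\Tc$.

The family $\Tc$ has density at least $1/2$. Indeed, if $B\in\binom Y{m+1-b}\setminus\Tc$, then adding to $B$ one vertex from each of $I_2,\dots,I_b,D$ gives a member of $\G$. We have $\binom n{m+1-b}\ge(3s)^{1-b}\binom nm$. So a density below $1/2$ would give
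\[
|\G|\ge\frac12dc_1^{b-1}\binom{|Y|}{m+1-b}=\Omega\Bigl(s\Bigl(\frac{c^*}{8s}\Bigr)^b\binom nm\Bigr),
\]
contrary to \eqref{eq:Gsize}.

Let $\Nc$ consist of the $m$-sets $E$ such that $a+1\in E$ or $E\cup\{a+1\}\notin\F$. The family $\G_{m+1}$ has density $O(1/s)$, and each of the $\Omega(s)$ vertices of $R$ has degree in it at least that of $a+1$. Hence \eqref{eq:level} shows that $\Nc$ has density $o(1)$.

Regarded as a family on $[n]$, $\Tc$ has density $\Omega(1)$. By Lemma~\ref{lem:pack}(i) and (ii), it has $c_1$ disjoint members whose union $Q$ changes the densities of the following four families on $[n]$ by $o(1)$:
\[
\Nc,\qquad\G_m[[n-d]],\qquad\F_m[[\ell,n-d]],\qquad\{E\in\F_m[[n-d]]:E\cap R\ne\emptyset\}.
\]
These members and the sets $T_i$ form a $c_1$-matching in $\F$ with union $Q\cup R$. Put $t=s-c_1$ and $V=[n]\setminus Q$. Then $|V\cap[a]|=mt$ and $|V|=mt+(x+\delta+o(1))t$. Define
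\[
\A=\F_m[V]\cup\Bigl\{E\in\binom Vm\setminus\Nc:E\cap D\ne\emptyset\Bigr\}.
\]

We have $\nu(\A)<t$. Suppose that a $t$-matching in $\A$ uses $i$ vertices of $D$ and $i'$ vertices of $R$. It leaves $i+i'$ vertices of $V\cap[a]$ unused. Add one of these to each edge outside $\F$, which is possible because such edges meet $D$. The enlarged edges lie in $\F$, by the definition of $\Nc$. Replace the used vertices of $R$ by $i'$ other unused vertices. We obtain a $t$-matching in $\F$ avoiding $Q\cup R$, and hence $\nu(\F)\ge s$.

Since $[n-d]$ is an initial segment, the complement of $\A$ has density at most
\[
\frac{|\G_m[[n-d]]|}{\binom nm}+o(1)\le e^{-\delta}\frac{|\G_m|}{\binom nm}+o(1)\le\min\{1/e,\,1-e^{-x-\delta}\}+o(1).
\]
Here we used \eqref{eq:Gsize}, and the fact that the minimum is $1/e$ when $x=1$. By Lemma~\ref{lem:emc}(ii), $\A$ is close to a cover or a clique. So is the family $\A^+$ obtained by adding all $m$-subsets of $V$ that meet $D$. This family is shifted for the order that puts $D$ first. Shifting two families simultaneously does not decrease their intersection, so we may take the cover or clique on an initial segment of this order.

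For the cover, the first $t-1$ vertices are $D\cup[\ell-1]$. Thus $\F_m[[\ell,n-d]]$ has density $o(1)$, and therefore so does $\F_m[[\ell,n]]$. This is (P). For the clique, $x+\delta\le x_*$, so $d=o(s)$. The first $mt-1$ vertices avoid $R$. Hence $o(\binom nm)$ members of $\F_m$ meet $R\cup D$, which gives (H).\qed

\subsection{Proof of Claim~\ref{cl:P}: The cover case}

Keep the notation of Section~\ref{sec:global}, and put $U=\binom{n-\ell+1}{m-1}$. We have $|\Pc\setminus\F|\le|\F\setminus\Pc|=o(sU)$. Choose a positive integer $\rho=o(s)$ with $|\Pc\setminus\F|=o(\rho U)$, and let $\ell_0=\max\{0,\ell-1-\rho\}$.

Fix a small $\tau>0$. Let $u$ be the number of $v\in[\ell-1]$ for which $\F_m(\{v\};[\ell,n])$ has density less than $\tau$. These are the last $u$ vertices of $[\ell-1]$, and
\begin{equation}\label{eq:Pdef}
|\Pc\setminus\F|\ge(1-\tau)uU .
\end{equation}
In particular $u<\rho$.

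Let $\Lc$ consist of the sets $B\in\binom Y{m-2}$ such that $B\cup\{a+1,a+2,n\}\in\F$ and, if $\ell_0\ge1$, also $B\cup\{\ell_0,a+1\}\in\F$. A set violating the first condition lies in $\binom{|R|}2$ members of $\Pc\setminus\F$. A set violating the second lies in at least $\rho|R|$ of them. These members determine $B$, and $\binom{|Y|}{m-2}=\Theta(U/s)$. So $\Lc$ has density $1-o(1)$.

Let $\X=\F_m[Y]$. We show that neither of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item The list of $u+1$ copies of $\X$ is packable.
\item We have $u+1\le\ell_0$, and $\F_{m-1}(\{u+1\};Y)$ has density at least $\tau$.
\end{enumerate}
In either case, start with $u+1$ copies of the family mentioned. Append $c_1$ copies of $\Tc$, and one copy of $\F_m(\{\ell-1-u\};Y)$ for each vertex of $(\ell_0,\ell-1-u]$. By Lemma~\ref{lem:pack}(i) and (ii), there are disjoint representatives such that $\Lc$ has density $1-o(1)$ on the set $Y'$ of unused vertices of $Y$. They give $\ell-\ell_0+c_1$ disjoint members of $\F$. These cover $R$ and $(\ell_0,\ell-1-u]$, and in case (II) also $[u+1]$.

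We need $q=\ell_0+d=s-o(s)$ more sets. The number of uncovered vertices is $mq+d$ in case (I) and $mq+d+u+1$ in case (II). Hence $|Y'|\ge(m-1)q-u$, and Lemma~\ref{lem:emc}(i) gives a $q$-matching in $\Lc[Y']$. Call the remaining vertices of $(\ell_0,a]$ spare, and extend the edges of this matching as follows. Each uncovered vertex of $[\ell_0]$ joins one edge together with one spare vertex. Each vertex of $D$ joins one edge together with two spare vertices. In case (II), each of the $u+1$ other edges receives three spare vertices. This uses every vertex exactly once. All the new sets lie in $\F$ by the definition of $\Lc$, so $\nu(\F)\ge s$, a contradiction.

If $u=0$, the failure of (I) gives $\mu(\X)<\tau/s$. If $u\ge1$, the shadow of $\X$ lies in $\F_m(\{\ell-1\};Y)$, which has density at most $8\tau$ by \eqref{eq:binom}. Also $\mu(\X)=o(1)$ by (P). So Lemma~\ref{lem:pack}(iv) gives $\mu(\X)<160\tau(u+1)/s$. In both cases the $m$-sets in $\F\setminus\Pc$ number $O(\tau(u+1)U)$.

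An $(m-1)$-set in $\F\setminus\Pc$ has at most one vertex in $[\ell-1]$. Those with none number $o(U)$, by (P) and upward closure. Those with one number $o(U)$ if $\ell_0\le u$, since then $\ell=o(s)$. Otherwise, as (II) fails, they number at most $(u+\tau s)\binom{n-\ell+1}{m-2}=O(\tau U)$. The lower layers contain $o(U)$ sets in all. Thus
\[
|\Pc\setminus\F|\le|\F\setminus\Pc|=O(\tau(u+1)U).
\]
By \eqref{eq:Pdef}, we get $u=0$. Letting $\tau\to0$ proves the claim.\qed

\subsection{Proof of Claim~\ref{cl:H}: The clique case}

We now choose $a$, $R$ and $Y$ afresh. Fix a small $\eps>0$. The constants in $O(\eps)$ below are absolute. It suffices to prove the claim with $O(\eps)U_0$ in place of $o(U_0)$ and then use a diagonal argument.

\medskip\noindent\textbf{Choosing $R$.}
Let $\eta_v$ be the density of $\F_m(\{v\};[v-1])$. It is nonincreasing in $v$, and $|\F_m|=\sum_v\eta_v\binom{v-1}{m-1}$. By (H) and \eqref{eq:Gsize}, $\F_m$ differs from $\binom{[n-\lfloor xs\rfloor]}m$ in $o(\binom nm)$ sets. Hence, for fixed $\gamma>0$, we have $\eta_v=1-o(1)$ for $v\le n-(x+\gamma)s$ and $\eta_v=o(1)$ for $v\ge n-(x-\gamma)s$.

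Choose $a_0=n-xs-o(s)$ with $\eta_{a_0+1}=1-o(1)$, and put $Y=[a_0]$. Let $a_1$ be the last vertex with $\eta_{a_1}\ge\eps$. Let $u\ge0$ be least such that $a_1+u=n$ or $\eta_{a_1+u+1}<(1+\eps)(u+\eps)/s$. Then $a_1-a_0$ and $u$ are $o(s)$. Put $a=a_1+u$, $r=n-a=xs+o(s)$ and $R=(a,n]$, and use the notation of Section~\ref{sec:sizes}.

We have $K_0(r)=(e^x-1+o(1))sU$ and $e^x-1\le1/(e-1)<0.59$. So at most $0.6(u+\eps)U$ members of $\F_m$ meet $R$. The vertices of $(a_1,a]$ give at least $(1-\eps-o(1))uU$ members of $\G_m[[a]]$. Therefore
\begin{equation}\label{eq:mlayer}
|\G_m|\ge K_0(r)+(u/3-\eps)U .
\end{equation}
Put $c'=c+1$ if $\F_{m-1}$ has density at least $\eps$, and $c'=c$ otherwise. Let $\X=\F_m(\{a\};Y)$. By the choice of $u$ and Lemma~\ref{lem:pack}(iii), the list of $u$ copies of $\X$ is packable.

\begin{claim}\label{cl:complete}
Let $T_1,\dots,T_q$ partition $R$, and let $j_1,\dots,j_q\ge1$ have sum at most $c'$. Then the list formed by $u$ copies of $\X$ and the links $\F_{m+j_i}(T_i;Y)$ is not packable.
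\end{claim}

\begin{proof}
Suppose it is. Append one copy of $\F_m(\{a_1\};Y)$ for each vertex of $(a_0,a_1]$, and append $\F_{m-1}[Y]$ if $c'=c+1$. Lemma~\ref{lem:pack}(i) and (ii) give $q_0=o(s)$ disjoint members of $\F$ that cover $(a_0,n]$ and have total size at most $mq_0+c$. We may also require that $\F_m(\{a_0+1\};Y)$ has density $1-o(1)$ on the uncovered set, which has at least $m(s-q_0)$ vertices. By Lemma~\ref{lem:emc}(i), this link has an $(s-q_0)$-matching there. Adding one unused vertex to each edge completes an $s$-matching in $\F$.
\end{proof}

Call $T\subseteq R$ \emph{good} if $\F_{m+1}(T;[a])$ has density at least $\eps$, and \emph{bad} otherwise. Subsets of good sets are good, since $\F$ is shifted. Singletons are good, since otherwise $|\G|\ge(1-\eps)\binom am>\frac12\binom nm$. By Claim~\ref{cl:complete} and Lemma~\ref{lem:pack}(i),
\begin{equation}\label{eq:nocover}
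R\text{ cannot be covered by $c'$ good sets.}
\end{equation}
In particular $r>c'$.

\medskip\noindent\textbf{Covering $R$ greedily.}
Suppose for the moment that $c'\ge1$, and put $b_*=\lfloor(r-1)/c'\rfloor\ge1$. Let $b\in\{b_*,b_*+1,b_*+2\}$ satisfy $b\le\min\{r,m+1\}$. Let $g_i$ be the proportion of bad sets in $\binom Ri$, and define
\[
\Theta_i=\frac{w(1,i)}{c'U},\qquad b_i=\max\{b-i,1\},\qquad\Delta_b=c'\sum_{i=b_3}^bg_i\Theta_i .
\]
Then $\G$ has at least $(1-\eps)\Delta_bU$ members of the types $(1,i)$ with $i\le b$. Direct calculation gives
\begin{equation}\label{eq:ratios}
\Theta_{b+1}=\frac{r-b}{(b+1)c'}\,\theta_b,\qquad\theta_b=O(c'/s)\Theta_b,\qquad\Theta_{i+1}=O(c'/s)\Theta_i\quad(b_3\le i<b).
\end{equation}
Since $g_1=0$, $c'=o(s)$ and $bc'=O(s)$, it follows that for every fixed $C$ we eventually have
\begin{equation}\label{eq:absorb}
c'\bigl(2g_b+Cg_{b_1}+Cb^2g_{b_3}\bigr)\le2\Delta_b/\Theta_b .
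\end{equation}
Let $\xi_j$ be the proportion of the sets of type $(j,bj+1)$ that lie in $\F$. By shiftedness, the proportion in any type $(j,i)$ with $i>bj$ is at most $\xi_j$. Write $t_+=\max\{t,0\}$.

\begin{claim}\label{cl:greedy}
Let $t=r-bc'-1$. Then
\begin{equation}\label{eq:A}
\Delta_b\ge-t\,\Theta_b/2 .
\end{equation}
If $b\ge2$, then uniformly for $1\le j\le J(c')$,
\begin{equation}\label{eq:B}
\frac{\xi_jr}{bj+1}\le(1+O(\eps))t_++O_\eps(j\Delta_b/\Theta_b)+o(u+1).
\end{equation}
\end{claim}

\begin{proof}
Order $R$ uniformly at random, and follow it by infinitely many dummy vertices. A set counts as good if its part in $R$ is good. We read this sequence in \emph{steps}.

A step starts with a list of vertices, possibly empty, and makes up to four attempts. In attempt $i=0,1,2,3$, append to the list the fewest unread vertices that make its length a positive multiple of $b_i$, and cut it into consecutive pieces of size $b_i$. If all pieces are good, output them and end the step. If all four attempts fail, output the singletons of the list. The \emph{loss} of a step is the sum of $b-|T|$ over the pieces $T$ that it outputs.

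Any $i\le b$ positions, prescribed relative to the first unread position at the start of a step, form a bad set with probability at most $g_i$. To see this, condition on the past. If at least $i$ vertices of $R$ are unread, the positions contain a uniformly random set of at most $i$ of them. Otherwise their part in $R$ lies among the last $i$ vertices of the ordering. In both cases the conditional probability is at most that of the last $i$ vertices forming a bad set. The latter has expectation $g_i$.

Consider a step with an empty initial list. It loses nothing if it ends at attempt $0$, at most $2$ at attempt $1$, and $O(1)$ at attempts $2$ and $3$. It loses $O(b^2)$ if it outputs singletons. Its expected loss is therefore at most $2g_b+O(g_{b_1}+b^2g_{b_3})$. Perform $c'$ such steps. If the total loss were at most $bc'-r$, the first $c'$ pieces would cover $R$, contrary to \eqref{eq:nocover}. So the total loss is always at least $-t$, and \eqref{eq:absorb} gives \eqref{eq:A}.

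For \eqref{eq:B}, consider any sequence $j=j(s)$ in the stated range. Put
\[
p=bj+1,\qquad q=\lceil1/\eps\rceil,\qquad N=\Bigl\lfloor\frac r{(q+4)p}\Bigr\rfloor .
\]
We may assume $p\le m+j$. Since $c'/j\to\infty$, we have $qN=(1-O(\eps))r/p=O(c'/j)$. For $B\in\binom Y{m+j-p}$, let $f(B)$ be the proportion of $T\in\binom Rp$ with $T\cup B\in\F$. Then $\mu(f)\ge\xi_j$. Choose $u$ random disjoint $(m-1)$-subsets of $Y$. If $u\ge1$, condition on the event of Lemma~\ref{lem:pack}(iii) for $\X$ and $f$. Then choose $qN$ further random disjoint $(m+j-p)$-subsets of $Y$, which we call blocks.

Now perform $N$ steps of the following kind. Read $q$ consecutive $p$-sets $T$, and pair them with the next $q$ blocks $B$. \emph{Accept} $T$ if $T\cup B\in\F$. The vertices of the other sets form the initial list. Each such step reads at most $qp+4b$ vertices, so no dummy vertex is reached. Finish with $c'$ steps with empty initial lists. Let $\alpha$ be the number of accepted sets, and let $\lambda$ be the total loss.

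Given the blocks, each $p$-set read is uniformly distributed, by the same comparison with the last positions. Hence
\[
\E\alpha\ge qN\bigl((1-\eps)\xi_j-O_\eps(u/s)\bigr).
\]
In each of the first $N$ steps there are $2^q$ patterns of acceptance, and each pattern gives $O_\eps(j)$ pieces per attempt. A union bound shows that the expected loss of such a step is $O_\eps(j^2(g_b+b^2g_{b_3}))$. So $\E\lambda=O_\eps(j\Delta_b/\Theta_b)$ by \eqref{eq:absorb}.

Suppose $\alpha-\lambda\ge t+1=r-bc'$. Then $p\alpha\le r\le bc'+\alpha$, so $j\alpha\le c'$. The accepted sets and the first $c'-j\alpha$ pieces have total size at least $bc'+\alpha-\lambda\ge r$, so they cover $R$.

This event has conditional probability less than $s^{-3}$. Otherwise it has probability at least $e^{-o(s)}$ jointly with the conditioning event. By averaging, we can fix the ordering of $R$, and one of the $2^{qN}=e^{o(s)}$ patterns of acceptance, so that this remains true. Then the list formed by $u$ copies of $\X$ and the links $\F_{m+j}(T;Y)$ of the accepted sets is packable. Appending the links of the good pieces contradicts Claim~\ref{cl:complete}.

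Since $\alpha$ and $|t|$ are at most $s$, we conclude that $\E\alpha\le t+\E\lambda+o(1)$. This gives \eqref{eq:B}.
\end{proof}

\medskip\noindent\textbf{Choosing $b$.}
Let $\G_{\ge m}$ consist of the members of $\G$ of size at least $m$. Let $\Sigma_b$ be the number of members of $\F$ of the types $(j,i)$ with $j\ge1$ and $i>bj$. By \eqref{eq:mlayer},
\begin{equation}\label{eq:master}
|\G_{\ge m}|\ge K(r,b)-\Sigma_b+\bigl(u/3-\eps+(1-\eps)\Delta_b\bigr)U .
\end{equation}
Suppose that $b\ge2$ and $\theta_b=O(1)$. Put $t=r-bc'-1$, $W_j=w(j,bj+1)$ and $v_j=(bj+1)t_+/r$. By \eqref{eq:theta} and \eqref{eq:ratios}, we have $\sum_jjy_j=O(\theta_b)=o(\Theta_b)$. Combining \eqref{eq:B} and $\xi_j\le1$ with \eqref{eq:tail} and \eqref{eq:J}, we obtain
\begin{equation}\label{eq:surplus}
\Sigma_b\le\sum_{j\ge1}W_j\min\{1,v_j\}+\bigl(O(\eps)t_++o(\Delta_b+u+1)\bigr)U .
\end{equation}
When $t>0$, we use this only with $\theta_b\le3.2$, so the constant in $O(\eps)$ is absolute.

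\begin{claim}\label{cl:cases}
For any value of $c'\ge0$, there is $b\in[m+1]$ with $bc'\le r+o(s)$ for which one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item We have $|\G_{\ge m}|\ge K(bc'+1,b)+U/100$.
\item We have $r=bc'+1$, and $\F$ has $O(\eps)U$ members of the types $(j,i)$ with $j\ge0$ and $i>bj$. Moreover, either $b=c'=1$, or $b\ge2$ and $\theta_b\le1.7$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose first that $r>(m+1)c'$, which includes the case $c'=0$. Take $b=m+1$. There are no sets of the types $(j,i)$ with $j\ge1$ and $i>bj$. So \eqref{eq:mlayer} gives (b) if $r=bc'+1$ and $u=0$, and (a) otherwise.

From now on let $c'\ge1$ and $b=b_*\le m$. Put $t=r-bc'-1$ and $t'=c'-t\in[c']$. Comparing binomial coefficients shows that $\theta_{b+1}(r')=O(\theta_{b+1}(r))$ for $r\le r'\le(b+1)c'$. When $c'\to\infty$, the same holds for both $\theta_{b+1}$ and $\theta_{b+2}$ up to $r'=(b+2)c'+1$.

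We may assume $\theta_{b+1}=O(1)$. Indeed, suppose $\theta_{b+1}\to\infty$. Then $b+2\le m+1$, and $c'\to\infty$ by \eqref{eq:theta}. By \eqref{eq:ratios} and \eqref{eq:A}, we have $\Delta_{b+2}\ge c'\theta_{b+1}/8$. Since $|\G|=O(sU)$, this forces $\theta_{b+1}=O(s/c')$, and so $\theta_{b+2}=O(1)$. By \eqref{eq:upper},
\[
K((b+2)c'+1,b+2)\le K_0(r)+O(c'U).
\]
On the other hand, $|\G_{\ge m}|\ge K_0(r)+((1-\eps)\Delta_{b+2}-\eps)U$. Thus (a) holds for $b+2$.

\medskip\noindent\textbf{Case 1.} $b=c'=1$.

Here $r=2$, and $R$ is bad by \eqref{eq:nocover}. So $\Sigma_1\le\eps U$. We get (b) if $u=0$, and (a) otherwise.

\medskip\noindent\textbf{Case 2.} $\Theta_{b+1}\ge2.1$, or $b=1$ and $c'\ge2$.

We have $\Delta_{b+1}\ge1.05t'$. If $\Theta_{b+1}\ge2.1$, this is \eqref{eq:A}. Otherwise $b=1$ and $\Theta_2=\binom r2/c'<2.1$, so $(c',r)$ is $(2,3)$ or $(3,4)$. Then all pairs are bad by \eqref{eq:nocover}, and $\Delta_2=\binom{c'+1}2\ge1.5t'$.

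By \eqref{eq:ratios} and \eqref{eq:A}, we have $t'\theta_{b+1}=o(\Delta_{b+1})$. So \eqref{eq:incr} gives
\[
K((b+1)c'+1,b+1)\le K(r,b+1)+(t'+o(\Delta_{b+1}))U .
\]
By \eqref{eq:surplus}, we have $\Sigma_{b+1}=o(\Delta_{b+1}+u+1)U$. Now \eqref{eq:master} gives (a) for $b+1$.

\medskip
In the remaining cases $b\ge2$ and $\Theta_{b+1}<2.1$. If $\theta_b>1.7$, then $c'=\Omega(\sqrt s)$ by \eqref{eq:theta}, and $\theta_b\le3.2$ by \eqref{eq:ratios}. Put $r'=bc'+1$.

\medskip\noindent\textbf{Case 3.} $\theta_b\le1.7$.

Among the sets of type $(j,bj+1)$, a proportion at most $e^{-v_j}$ have their whole part in $R$ within the last $r'$ vertices. Hence
\[
K(r,b)-K(r',b)\ge tU+\sum_{j\ge1}W_j(1-e^{-v_j}).
\]
For $v\ge0$ we have $\min\{1,v\}-(1-e^{-v})\le v/e$. Also, by \eqref{eq:theta} and \eqref{eq:tail},
\[
\sum_{j\ge1}W_jv_j\le tU\sum_{j\ge1}y_j\le(\cosh\sqrt{3.4}-1)\,tU\le2.3\,tU .
\]
Since $2.3/e<0.85$, inequalities \eqref{eq:master} and \eqref{eq:surplus} give
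\[
|\G_{\ge m}|\ge K(r',b)+(t/10+u/4+\Delta_b/2-2\eps)U .
\]
This is (a) unless $t=u=0$ and $\Delta_b<1$. In that case $\Sigma_b=o(U)$, and (b) holds.

\medskip\noindent\textbf{Case 4.} $\theta_b>1.7$ and $t\le0.99c'$.

We have $r-(b+1)t\ge bt'$, so $W_1(1-v_1)\ge(1-o(1))\frac b{b+1}\theta_bt'U\ge1.13\,t'U$. By \eqref{eq:B} with $j=1$, the number of members of $\G$ of type $(1,b+1)$ is at least
\[
\bigl(1.13\,t'-O(\eps)c'-o(\Delta_b+u+1)\bigr)U .
\]
Add \eqref{eq:mlayer} and the $(1-\eps)\Delta_bU$ sets of the types $(1,i)$ with $i\le b$. Since $t'\ge c'/100$, we obtain $|\G_{\ge m}|\ge K_0(r)+1.1\,t'U$. By \eqref{eq:ratios} we have $\theta_{b+1}=o(1)$, so \eqref{eq:upper} gives
\[
K((b+1)c'+1,b+1)\le K_0(r)+(t'+o(c'))U .
\]
Thus (a) holds for $b+1$.

\medskip\noindent\textbf{Case 5.} $\theta_b>1.7$ and $t>0.99c'$.

Here $\binom{r'}{b+1}\le e^{-0.99}\binom r{b+1}$. Together with $\Theta_{b+1}<2.1$, this gives $\theta_b(r')r'/(b+1)\le0.79c'$, and hence $\theta_b(r')\le1.2$. By \eqref{eq:theta}, at $r'$ we have $\sum_{j\ge1}y_j\le1.22\,\theta_b(r')$. So \eqref{eq:upper} gives $K(r',b)\le K_0(r')+0.97c'U$. Since $|\G_m|\ge K_0(r')+(t-\eps)U$, alternative (a) holds.
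\end{proof}

\medskip\noindent\textbf{The lower layers.}
Take $b$ from Claim~\ref{cl:cases}. Both alternatives give $|\G_{\ge m}|\ge K(bc'+1,b)-O(\eps)U$. Extremality and \eqref{eq:Hsize} give
\[
|\G|\le\Lambda+K(bc+1,b),\qquad\text{where }\Lambda=(e^x+o(1))U\le1.6\,U .
\]
If $c'=c+1$, then \eqref{eq:incr} shows that $K(bc'+1,b)\ge K(bc+1,b)+(2-o(1))U$. For $b\ge2$ use the term $j=0$ in two increments, and for $b=1$ use the terms $j=0,1$ in one. This contradicts the preceding bounds.

So $c'=c$. By upward closure, $\F$ has $O(\eps)U$ members of size less than $m$. This excludes (a), and (b) proves Claim~\ref{cl:H}.\qed

\subsection{Proof of Claim~\ref{cl:exact}: Removing the error}

Let $\Hc$ be the candidate in question, and put $\Gamma=|\Hc\setminus\F|$. Then $\Gamma\le|\F\setminus\Hc|=o(U_0)$ and $2^n-|\Hc|=O(sU_0)$. We show that $|\F\setminus\Hc|\le\Gamma/2$, which forces $\F=\Hc$.

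\medskip\noindent\textbf{Case 1.} $\Hc=\Pc$.

Let $Y=[\ell,n]$. Let $\xi_i$ be the proportion of members of $\F$ among the sets with $i$ vertices in $[\ell-1]$ and $m-2i$ in $Y$. By upward closure, $|\F\setminus\Pc|\le O(sU_0)\max_i\xi_i$. Let $f$ be the indicator of $\G_{m+1}[Y]$. For $B\in\binom Y{m-1}$, let
\[
f'(B)=\frac1s\bigl|\{v\in[\ell-1]:B\cup\{v\}\in\G\}\bigr| .
\]
Both functions have mean $O(\Gamma/(sU_0))=o(1/s)$.

Let $E\in\F$ be counted by $\xi_i$, and put $Q=E\cap Y$. Partition $[n]\setminus E$ at random into $\ell-1-i$ sets of size $m$ with one vertex of $[\ell-1]$ each, and $c+i$ sets of size $m+1$ in $Y$. One of these $s-1$ sets lies in $\G$. Taking expectations gives $\mu_Q(f)+\mu_Q(f')\ge1/s$. By Lemma~\ref{lem:conc}(iii), we have $\xi_i\le e^{-\Omega(s)}\Gamma/U_0$, as required.

\medskip\noindent\textbf{Case 2.} $\Hc=\Hc^{b-1}$.

Use the notation of Section~\ref{sec:sizes} with $r=bc+1$, and put $Y=[a]$. We first show that if $c\ge1$, then
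\begin{equation}\label{eq:price}
w(1,b)=\Omega(cU).
\end{equation}
This is immediate for $b\le2$. Suppose that $b\ge3$ and $w(1,b)=o(cU)$. Then $\theta_{b-1}(r-c)=o(1)$, by direct comparison for $c\ge2$ and by \eqref{eq:theta} for $c=1$. So \eqref{eq:upper} gives $K(r-c,b-1)\le K(r,b)-(1-o(1))cU$. Hence $|\Hc^{b-2}|>|\F|$, a contradiction. Since $w(1,b)\le s^2(12c/s)^bU$, the bound \eqref{eq:price} implies that $b=O(\log s)$, and that $b\le2$ when $c=1$.

For $0\le j\le c$, let $\xi_j$ be the proportion of the sets of type $(j,bj+1)$ that lie in $\F$. It bounds the proportion in every type $(j,i)$ with $i>bj$. By shiftedness and upward closure, $\xi_0$ also bounds the density of every layer below $m$.

Let $f$ be the indicator of $\G_m[Y]$. For $T\in\binom R{bj+1}$ and $B\in\binom Y{m+1-b}$, let $f_T(B)$ be $c/s$ times the proportion of $T'\in\binom{R\setminus T}b$ with $T'\cup B\in\G$. If $j=c$, put $f_T=0$. By \eqref{eq:price}, both $\mu(f)$ and the average of $\mu(f_T)$ over $T$ are $O(\Gamma/(sU_0))$.

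Let $T\cup Q\in\F$ have type $(j,bj+1)$, where $T\subseteq R$ and $Q\subseteq Y$. Partition its complement at random into $c-j$ sets of type $(1,b)$ and $\ell-1+j$ sets of type $(0,0)$. As before,
\[
\mu_Q(f)+\mu_Q(f_T)\ge1/s .
\]
Markov's inequality gives $\xi_j=O(\Gamma/U_0)$ for every $j$.

If $j\le J(c)$ and $j<c$, then our bounds on $b$ give $\binom rb=O\bigl(\binom{b(c-j)}b\bigr)$. So $\mu(f_T)=O(\Gamma/(sU_0))$ for \emph{every} $T$. The same is trivially true for $j=c$. For these values of $j$, Lemma~\ref{lem:conc}(iii) gives $\xi_j\le e^{-\Omega(s)}\Gamma/U_0$.

If $c=0$ or $b=c=1$, there are no other values of $j$. Otherwise, by \eqref{eq:J}, the other values account for $o(U_0)$ sets outside $\Hc$. Therefore
\[
|\F\setminus\Hc|\le e^{-\Omega(s)}\frac\Gamma{U_0}\,O(sU_0)+O\Bigl(\frac\Gamma{U_0}\Bigr)o(U_0)\le\frac\Gamma2 .
\]
This proves Claim~\ref{cl:exact}, and with it Theorem~\ref{thm:shifted}.\qed

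\end{document}
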